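\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\diver}{\operatorname{div}}

\title[Higher-order estimates by the argument principle]{Higher-order estimates for planar $p$-harmonic functions by the argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform interior $C^{k,\beta}$ estimates for planar $p$-harmonic functions obtained by Manfredi, Sobral, Teixeira, and Urbano for $1<p<2$ and $k+\beta<s(p)$, where $s(p)$ is the Iwaniec--Manfredi order. The proof consists of a product of two $2\times2$ matrices, the argument principle, and one rescaling. It does not use the Iwaniec--Manfredi theorem, polynomial rigidity, or compactness. It also covers the endpoint $k+\beta=s(p)$ and every $1<p<\infty$.
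\end{abstract}

\maketitle

\section{Introduction and main theorem}

This paper concerns interior bounds for the derivatives of weak solutions of
\begin{equation}\label{eq:plap}
	\diver\bigl(\abs{Du}^{p-2}Du\bigr)=0\quad\text{in }B_1\subset\R^2,\qquad 1<p<\infty.
\end{equation}

The gradient of a solution is H\"older continuous, by the work of Lewis \cite{Lewis1983} and Tolksdorf \cite{Tolksdorf1984}. Bojarski and Iwaniec \cite{BI} and Manfredi \cite{Manfredi1988} showed that in two dimensions the critical points of a nonconstant solution are isolated. By a hodograph expansion at such a point, Iwaniec and Manfredi \cite{IM} found the exact order of regularity,
\begin{equation}\label{eq:IM}
	s(p)\coloneqq\frac16\left(7+\frac1{p-1}+\sqrt{1+\frac{14}{p-1}+\frac1{(p-1)^2}}\right);
\end{equation}
see also Aronsson \cite{Aronsson1989}. The expansion holds in a neighborhood that depends on the solution, so it does not bound the derivatives by a norm of $u$; this is discussed in \cite[Section~2]{ATU}.

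Such bounds were obtained recently, with \cite{IM} as an input. Sobral, Teixeira, and Urbano \cite{STU} treated all orders below $s(p)$ for $p>2$. Manfredi, Sobral, Teixeira, and Urbano \cite[Theorem~1.1]{MSTU} proved the $C^{k,\beta}$ estimate for $1<p<2$, $k\ge2$, $0<\beta<1$, and $k+\beta<s(p)$, and they left the endpoint open \cite[Remark~1.2(i)]{MSTU}. Oh \cite[Theorems~1.1 and~1.8]{Oh} then reached the endpoint for $p$ close to $2$ by a perturbative method. Our purpose is to give a simpler, direct proof of the theorem of \cite{MSTU}.

\subsection{Main result}

We write $B_r(x)$ for the open disk with center $x$ and radius $r$, and $B_r=B_r(0)$. A weak solution $u\in W^{1,p}_{\mathrm{loc}}(B_1)$ of \eqref{eq:plap} is called $p$-harmonic in $B_1$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $k\ge1$ be an integer, and let $0<\beta\le1$ satisfy $k+\beta\le s(p)$. If $u\in L^p(B_1)$ is $p$-harmonic in $B_1$, then $u\in C^{k,\beta}(B_{1/2})$ and
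\begin{equation}\label{eq:main}
	\sum_{j=0}^k\norm{D^ju}_{L^\infty(B_{1/2})}+[D^ku]_{C^{0,\beta}(B_{1/2})}\le C\norm u_{L^p(B_1)},
\end{equation}
where $C$ depends only on $p$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{MSTU} and answers the endpoint question of that paper for all $1<p<2$. It also reproves the H\"older regularity statement of \cite{IM}. For $p\ne2$, the examples in \cite{IM} show that no order above $s(p)$ is possible.
\end{remark}

\subsection{Consequences}

The three applications in \cite[Section~4]{MSTU} now hold at the critical order. A solution decays at the rate $\abs{x-x_0}^{s(p)}$ at a critical point $x_0$, with a uniform constant (Corollary~\ref{cor:critical}). An entire solution of size $o(\abs x^{s(p)})$ is affine (Corollary~\ref{cor:liouville}). The flux of a $q$-harmonic function, $q>2$, satisfies uniform estimates up to and including the order $s(q')-1$, where $q'=q/(q-1)$ (Corollary~\ref{cor:flux}).

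\subsection{Contribution and proof strategy}

The proof in \cite{MSTU} starts from the Iwaniec--Manfredi theorem and Lewis's rigidity theorem for $p$-harmonic polynomials \cite{Lewis1980}. It continues with a compactness argument, an iteration over variable scales with a stopping rule, and a comparison of Taylor polynomials. We replace all of these by a single inequality. If $\abs{Du}\le1$ and $\gamma=1/(s(p)-1)$, then at interior points
\begin{equation}\label{eq:intro}
	\abs{Du(x)}^\gamma\le4\abs{Du(y)}^\gamma+64\abs{x-y}.
\end{equation}
Thus $\abs{Du}$ is comparable to a constant on a disk of radius about $\abs{Du(x)}^\gamma$ around $x$. Schauder estimates on that disk give the theorem.

To prove \eqref{eq:intro}, we consider the maps $x\mapsto x-H_c(Du(x))$, where $H_c$ is an explicit $\gamma$-homogeneous vector field that depends linearly on $c\in\R^2$. These maps are quasiregular, so the argument principle makes them injective for small $c$. If \eqref{eq:intro} failed, a linear $2\times2$ system would produce a small $c$ for which $x$ and $y$ have the same image.

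The fields $H_c$ are not new. They are the leading terms of the hodograph expansion at a simple critical point in \cite{IM,Aronsson1989}. The idea of deriving a Lipschitz bound from the injectivity of a two-parameter family of quasiregular perturbations of the identity is taken from Iwaniec, Kovalev, and Onninen \cite{IKO}, who used it for inner-variational equations. Our contribution is to apply it to $H_c\circ Du$. The gradient is never inverted, so the number, position, and orders of the critical points play no role.

Besides the first-order and Schauder estimates, which \cite{MSTU} also uses, we need only the isolation of critical points and the Sto\"{\i}low factorization. Both already underlie \cite{IM}. Section~\ref{sec:critical} contains three short lemmas, Section~\ref{sec:proof} the proof of the theorem, and Section~\ref{sec:consequences} the applications.

\section{Critical points and injectivity}\label{sec:critical}

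Fix $1<p<\infty$, and put $s=s(p)$ and $\gamma=1/(s-1)$. By \eqref{eq:IM}, $s-1$ is the positive root of $3(p-1)t^2-pt-1=0$. Equivalently, $\gamma>0$ and
\begin{equation}\label{eq:gamma}
	\gamma(\gamma+1)=(p-1)(3-\gamma).
\end{equation}
In particular $\gamma<3$. Nothing else about $s(p)$ will be used.

We rely on two classical facts about a $p$-harmonic function $u$ in $B_1$.
\begin{enumerate}[label=(\Alph*),leftmargin=2.4em,itemsep=3pt]
\item There are $\kappa\in(0,1)$ and $C_0$, depending only on $p$, such that $u\in C^{1,\kappa}_{\mathrm{loc}}(B_1)$ and
\begin{equation}\label{eq:first}
	\norm u_{L^\infty(B_{7/8})}+\norm{Du}_{L^\infty(B_{7/8})}+[Du]_{C^{0,\kappa}(B_{7/8})}\le C_0\norm u_{L^p(B_1)};
\end{equation}
see \cite{Lewis1983,Tolksdorf1984} and, for local boundedness, \cite{Lindqvist}.
\item If $u$ is not constant, the critical set $Z=\{Du=0\}$ has no accumulation point in $B_1$, and $u$ is smooth in $B_1\setminus Z$; see \cite{BI,Manfredi1988}.
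\end{enumerate}
Outside $Z$, equation \eqref{eq:plap} therefore holds classically in the form
\begin{equation}\label{eq:nondiv}
	\Delta u+(p-2)\frac{D^2u\,Du\cdot Du}{\abs{Du}^2}=0.
\end{equation}

\subsection{Estimates at noncritical points}

The first lemma is the usual Schauder bootstrap.

\begin{lemma}\label{lem:noncritical}
Let $v$ be $p$-harmonic in $B_1$, with $v(0)=0$ and $\Lambda^{-1}\le\abs{Dv}\le\Lambda$. Then $\norm{D^jv}_{L^\infty(B_{1/2})}\le C(p,\Lambda,j)$ for every $j\ge1$.
\end{lemma}

\begin{proof}
Since $\abs v\le\Lambda$, estimate \eqref{eq:first} bounds $Dv$ in $C^{0,\kappa}(B_{7/8})$. The coefficient matrix of \eqref{eq:nondiv} has eigenvalues $1$ and $p-1$, and it is a smooth function of the gradient on the annulus $\Lambda^{-1}\le\abs\xi\le\Lambda$. A $C^{m,\kappa}$ bound for $Dv$ therefore gives one for the coefficients. The interior Schauder estimates \cite[Chapter~6]{GT} then bound $Dv$ in $C^{m+1,\kappa}$ on a slightly smaller disk. Induction on $m\ge0$ finishes the proof.
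\end{proof}

\subsection{The argument principle}

The second lemma is Rouch\'e's theorem for quasiregular maps; compare \cite{IKO}. For a matrix, $\abs{\,\cdot\,}$ denotes the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:rouche}
Let $Z\subset B_1$ have no accumulation point in $B_1$. Let $G\colon B_1\to\R^2$ be continuous, and suppose that in $B_1\setminus Z$ it is of class $C^1$ and satisfies
\begin{equation}\label{eq:qr}
	\abs{DG}^2\le K\det DG
\end{equation}
for a constant $K\ge2$. If $\abs{G(z)-z}\le1/16$ on $\overline B_{7/8}$, then $G$ is injective in $B_{3/4}$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\C$. By \eqref{eq:qr}, $G_{\bar z}=\mu G_z$ in $B_1\setminus Z$ for a measurable $\mu$ with $\abs\mu^2\le(K-2)/(K+2)$. Extend $\mu$ by zero. The measurable Riemann mapping theorem gives an orientation-preserving quasiconformal homeomorphism $\chi$ of $\C$ with $\chi_{\bar z}=\mu\chi_z$. By the Sto\"{\i}low factorization, $h=G\circ\chi^{-1}$ is holomorphic in $\chi(B_1\setminus Z)$; see \cite[Theorems~5.3.4 and~5.5.1]{AIM}. As $h$ is continuous, its isolated singularities are removable, and it is holomorphic in $\chi(B_1)$.

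Fix $x\in B_{3/4}$. On the circle $\abs z=7/8$,
\[
	\abs{\bigl(G(z)-G(x)\bigr)-(z-x)}\le\tfrac18<\abs{z-x}.
\]
Hence $G-G(x)$ does not vanish on this circle and, like $z-x$, has winding number one along it. The argument principle for $h$ on the Jordan domain $\chi(B_{7/8})$ shows that $x$ is the only zero of $G-G(x)$ in $B_{7/8}$.
\end{proof}

\subsection{A family of quasiregular maps}

Let $(\rho,\theta)$ be polar coordinates of $\xi\in\R^2\setminus\{0\}$, with orthonormal frame $(e_\rho,e_\theta)$. For $c=(c_1,c_2)\in\R^2$, set $T(\theta)=c_1\cos2\theta+c_2\sin2\theta$ and
\begin{equation*}
	H_c(\xi)\coloneqq D_\xi\bigl(\rho^{1+\gamma}T(\theta)\bigr)=\rho^\gamma\bigl((1+\gamma)T\,e_\rho+T'e_\theta\bigr),\qquad H_c(0)\coloneqq0.
\end{equation*}
The field $H_c$ is linear in $c$, continuous in $\R^2$, and smooth away from the origin. Since $T^2+(T'/2)^2=\abs c^2$ and $1<1+\gamma<4$,
\begin{equation}\label{eq:size}
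	\abs c\abs\xi^\gamma\le\abs{H_c(\xi)}\le4\abs c\abs\xi^\gamma.
\end{equation}

\begin{lemma}\label{lem:qr}
Let $u$ be $p$-harmonic in $B_1$ and let $c\in\R^2$. Wherever $Du\ne0$, the map
\[
	G_c(x)\coloneqq x-H_c\bigl(Du(x)\bigr)
\]
satisfies \eqref{eq:qr} with $K=p-1+(p-1)^{-1}$.
\end{lemma}

\begin{proof}
Fix $x$ with $\xi=Du(x)\ne0$, and write all matrices in the frame $(e_\rho,e_\theta)$ at $\xi$. This does not affect norms or determinants. Put $m=p-1$. Since $e_\rho=Du(x)/\abs{Du(x)}$, equation \eqref{eq:nondiv} says that
\[
	D^2u(x)=\begin{pmatrix}a&b\\ b&-ma\end{pmatrix}
\]
for some $a,b\in\R$. The polar form of the Hessian of $\rho^{1+\gamma}T(\theta)$, together with $T''=-4T$ and \eqref{eq:gamma}, gives
\[
	DH_c(\xi)=\rho^{\gamma-1}\begin{pmatrix}\gamma(\gamma+1)T&\gamma T'\\ \gamma T'&(\gamma-3)T\end{pmatrix}
	=\begin{pmatrix}mA&B\\ B&-A\end{pmatrix},
\]
where $A=(3-\gamma)\rho^{\gamma-1}T$ and $B=\gamma\rho^{\gamma-1}T'$. Multiplying the two matrices, we find
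\[
	DG_c(x)=I-DH_c(\xi)\,D^2u(x)=\begin{pmatrix}X&-mY\\ Y&X\end{pmatrix},
\]
with $X=1-mAa-Bb$ and $Y=Ab-Ba$. Therefore
\[
	\abs{DG_c}^2=2X^2+(1+m^2)Y^2\le\Bigl(m+\frac1m\Bigr)\bigl(X^2+mY^2\bigr)=K\det DG_c.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first prove \eqref{eq:intro} and then rescale.

\begin{proposition}\label{prop:gradient}
Let $u$ be $p$-harmonic in $B_1$, with $\abs{Du}\le1$ in $B_{7/8}$. Then
\begin{equation}\label{eq:gradient}
	\abs{Du(x)}^\gamma\le4\abs{Du(y)}^\gamma+64\abs{x-y}\qquad\text{for all }x,y\in B_{3/4}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $u$ is not constant. If $\abs c\le1/64$, then \eqref{eq:size} gives $\abs{G_c(z)-z}\le1/16$ on $\overline B_{7/8}$. By (A), (B), and Lemmas~\ref{lem:rouche} and~\ref{lem:qr}, $G_c$ is then injective in $B_{3/4}$.

Suppose that \eqref{eq:gradient} fails, so that
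\[
	\delta\coloneqq\abs{Du(x)}^\gamma-4\abs{Du(y)}^\gamma>64\abs{x-y}
\]
for some $x,y\in B_{3/4}$, necessarily distinct. By \eqref{eq:size}, the linear map
\[
	L\colon\R^2\to\R^2,\qquad Lc=H_c\bigl(Du(x)\bigr)-H_c\bigl(Du(y)\bigr),
\]
satisfies $\abs{Lc}\ge\delta\abs c$. It is therefore invertible, and the solution of $Lc=x-y$ has $\abs c\le\abs{x-y}/\delta<1/64$. For this $c$ we have $G_c(x)=G_c(y)$, which contradicts injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $u$ is not constant and, after multiplying it by a number, that $C_0\norm u_{L^p(B_1)}=1$. By \eqref{eq:first}, $\abs u\le1$ and $\abs{Du}\le1$ in $B_{7/8}$. Below, $C$ depends only on $p$; note that $k<s$. For $x\in B_{1/2}$, define
\[
	r(x)\coloneqq\frac{\abs{Du(x)}^\gamma}{128}\le\frac1{128}.
\]

Suppose that $r=r(x)>0$. For $y\in B_r(x)\subset B_{3/4}$ we have $64\abs{x-y}\le\frac12\abs{Du(x)}^\gamma$. Using \eqref{eq:gradient} as it stands and with $x$ and $y$ interchanged, we obtain
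\[
	\tfrac18\abs{Du(x)}^\gamma\le\abs{Du(y)}^\gamma\le8\abs{Du(x)}^\gamma.
\]
Hence Lemma~\ref{lem:noncritical} applies, with $\Lambda=8^{s-1}$, to
\[
	v(z)=\frac{u(x+rz)-u(x)}{r\abs{Du(x)}},\qquad z\in B_1.
\]
Since $\abs{Du(x)}=(128r)^{s-1}$, it gives
\begin{equation}\label{eq:local}
	\norm{D^ju}_{L^\infty(B_{r/2}(x))}\le Cr^{1-j}\abs{Du(x)}\le Cr^{s-j},\qquad 1\le j\le k+1.
\end{equation}

In particular, at every noncritical point $x\in B_{1/2}$,
\begin{equation}\label{eq:pointwise}
	\abs{D^ju(x)}\le Cr(x)^{s-j},\qquad 1\le j\le k.
\end{equation}
The exponents $s-j$ are positive, and $r(\cdot)$ is continuous and vanishes on $Z$. So these derivatives extend continuously by zero to the finitely many critical points in $B_{1/2}$. By the mean value theorem, $u\in C^k(B_{1/2})$, and \eqref{eq:pointwise} holds in all of $B_{1/2}$. This bounds the sum in \eqref{eq:main}.

For the seminorm, take $x,y\in B_{1/2}$, labeled so that $r(y)\le r(x)\eqqcolon r$, and let $d=\abs{x-y}$. Recall that $r\le1$ and $s-k\ge\beta$. If $d\ge r/2$, then \eqref{eq:pointwise} gives
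\[
	\abs{D^ku(x)-D^ku(y)}\le Cr^{s-k}\le Cr^\beta\le Cd^\beta.
\]
If $d<r/2$, the segment from $x$ to $y$ lies in $B_{r/2}(x)$. Then \eqref{eq:local} with $j=k+1$ and the inequality $\beta\le1$ give
\[
	\abs{D^ku(x)-D^ku(y)}\le Cd\,r^{s-k-1}\le Cd\,r^{\beta-1}\le Cd^\beta.
\]
This proves \eqref{eq:main}.
\end{proof}

\section{Consequences}\label{sec:consequences}

The following statements are the endpoint forms of the corollaries in \cite[Section~4]{MSTU}. The first two need only Proposition~\ref{prop:gradient} and \eqref{eq:first}.

\subsection{Decay at critical points}

\begin{corollary}\label{cor:critical}
Let $u\in L^p(B_1)$ be $p$-harmonic in $B_1$, and let $x_0\in B_{1/2}$ be a critical point of $u$. Then
\[
	\abs{u(x)-u(x_0)}\le C(p)\norm u_{L^p(B_1)}\abs{x-x_0}^{s(p)}\qquad\text{for }x\in B_{1/4}(x_0).
\]
\end{corollary}

\begin{proof}
Normalize $C_0\norm u_{L^p(B_1)}=1$. Taking $y=x_0$ in \eqref{eq:gradient} gives $\abs{Du(x)}\le(64\abs{x-x_0})^{s-1}$. Integrate along the segment from $x_0$ to $x$.
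\end{proof}

\subsection{A Liouville theorem}

For earlier results of this type, see \cite{KSZ} and \cite[Corollary~4.2]{MSTU}.

\begin{corollary}\label{cor:liouville}
If $u$ is $p$-harmonic in $\R^2$ and $\liminf_{R\to\infty}R^{-s(p)}\sup_{B_R}\abs u=0$, then $u$ is affine.
\end{corollary}

\begin{proof}
Let $M_R=\sup_{B_R}\abs u$. Apply \eqref{eq:first} and Proposition~\ref{prop:gradient} to $u(R\,\cdot)/(CM_R)$, with a suitable $C=C(p)$. Since $1+\gamma=s\gamma$, we get
\[
	\abs{Du(x)}^\gamma\le4\abs{Du(0)}^\gamma+C\bigl(R^{-s}M_R\bigr)^\gamma\abs x\qquad\text{for }x\in B_{3R/4}.
\]
Letting $R\to\infty$ along a suitable sequence shows that $Du$ is bounded. Then \eqref{eq:first}, applied to $R^{-1}(u(R\,\cdot)-u(0))$, gives $[Du]_{C^{0,\kappa}(B_{R/2})}=O(R^{-\kappa})$. Hence $Du$ is constant.
\end{proof}

\subsection{Flux estimates for \texorpdfstring{$q>2$}{q>2}}

As in \cite[Corollary~4.4]{MSTU}, we pass to the stream function of Aronsson and Lindqvist \cite{AL}.

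\begin{corollary}\label{cor:flux}
Let $q>2$, let $j\ge1$ be an integer, and let $0<\beta\le1$ satisfy $j+\beta\le s(q')-1$. If $v\in W^{1,q}(B_1)$ is $q$-harmonic, then
\[
	\norm{\abs{Dv}^{q-2}Dv}_{C^{j,\beta}(B_{1/2})}\le C(q)\norm{Dv}_{L^q(B_1)}^{q-1}.
\]
\end{corollary}

\begin{proof}
The flux has zero divergence, so its rotation by a right angle equals $Du$ for some $u\in W^{1,q'}(B_1)$ of mean zero. The field $\abs{Du}^{q'-2}Du$ is the same rotation of $Dv$, and thus $u$ is $q'$-harmonic. Poincar\'e's inequality gives $\norm u_{L^{q'}(B_1)}\le C\norm{Dv}_{L^q(B_1)}^{q-1}$. Apply Theorem~\ref{thm:main} to $u$ with $p=q'$ and $k=j+1$.
\end{proof}

\end{document}
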